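\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{On two hardness conjectures for the hyperdeterminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two conjectures of Hillar and Lim on the hyperdeterminant of tensors of order three: it is VNP-hard to compute by arithmetic circuits, and its magnitude is \#P-hard to evaluate on tensors with entries in $\{0,1\}$. In particular, if the $n\times n\times n$ hyperdeterminant has arithmetic circuits of polynomial size, then $\mathrm{VP}=\mathrm{VNP}$. For $n\times n\times n$ tensors we obtain the \#P-hardness with integer entries.
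\end{abstract}

\maketitle

\section{Introduction}

Let $V_n$ be the space of complex polynomials in $t$ of degree at most $n$, and write $p_i$ for the coefficient of $t^i$ in $p$. We identify a tensor $\A=(a_{ijk})$ of \emph{format} $(n_1+1)\times(n_2+1)\times(n_3+1)$ with the trilinear form
\[
\A(p,q,r)=\sum_{i,j,k}a_{ijk}\,p_iq_jr_k,\qquad (p,q,r)\in V_{n_1}\times V_{n_2}\times V_{n_3}.
\]

\begin{definition}[\cite{GKZ94}]
A \emph{singular point} of $\A$ is a triple $(p,q,r)$ of nonzero vectors, each taken up to a scalar, such that
\[
\A(\cdot,q,r)=0,\qquad \A(p,\cdot,r)=0,\qquad \A(p,q,\cdot)=0.
\]
The tensor $\A$ is \emph{degenerate} if it has a singular point.
\end{definition}

These are the singular points of the hypersurface $\A=0$ in $\mathbb{P}^{n_1}\times\mathbb{P}^{n_2}\times\mathbb{P}^{n_3}$. Gelfand, Kapranov and Zelevinsky determined when degeneracy is expressed by one equation.

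\begin{theorem}[{\cite[Chapter 14]{GKZ94}}]\label{GKZ}
The degenerate tensors of a given format form a proper irreducible subvariety $\nabla$ of the space of tensors. It is a hypersurface if and only if each of $n_1,n_2,n_3$ is at most the sum of the other two.
\end{theorem}

In that case $\nabla$ is the zero set of an irreducible polynomial with coprime integer coefficients, unique up to sign. It is called the \emph{hyperdeterminant} and is denoted by $\Det$. The format is \emph{cubical} if $n_1=n_2=n_3$, and is a \emph{boundary} format if one $n_i$ is the sum of the other two.

For a complex polynomial $f$, let $L(f)$ be the least number of additions and multiplications that compute $f$ from the variables and complex constants. Let $\per_m$ be the permanent of an $m\times m$ matrix of variables. Valiant \cite{Val79} proved that the permanent is complete for the class VNP. Thus $\mathrm{VP}=\mathrm{VNP}$ if and only if $L(\per_m)$ is polynomially bounded; see \cite{BCS97,Bur24}.

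The determinant of a matrix is easy to compute. Hillar and Lim \cite[Conjecture 13.1]{HL13} predicted the opposite for $\Det$. Two parts of their conjecture concern its evaluation.

\begin{conjecture}[\cite{HL13}]\label{conj1}
The hyperdeterminant of tensors of order three is VNP-hard to compute.
\end{conjecture}

\begin{conjecture}[\cite{HL13}]\label{conj2}
Evaluating the magnitude of $\Det\A$ is \#P-hard for tensors $\A$ of order three with entries in $\{0,1\}$.
\end{conjecture}

They also expected both statements to hold in cubical format. The analogous statements are known for the combinatorial hyperdeterminant (see \cite{HL13}), which is a different polynomial of low degree. Joux and Narayanan \cite{JN25} constructed circuits for $\Det$ in boundary format, and reduced the solution of generic multilinear systems to its computation. Recently, Narayanan \cite{Nar25} proved that testing $\Det\A=0$ is NP-hard under randomized reductions in order at least four, and recorded VNP-hardness as a long-standing conjecture. Majumdar \cite{Maj26} studied the complexity of deciding whether a tensor has a real singular point. We do not consider these decision problems here.

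In this paper, we prove Conjectures \ref{conj1} and \ref{conj2} in the following precise forms. Theorem \ref{thmVNP} gives an absolute constant $C$ such that
\[
L(\per_m)\le n_1^{C}\,L(\Det)
\]
in \emph{every} format with $n_1\ge n_2\ge n_3\ge 2m^2+1$ in which $\Det$ exists. This includes the cubical formats. Theorem \ref{thmproj} shows that this notion of hardness cannot be replaced by hardness under projections, unless $\mathrm{VP}=\mathrm{VNP}$. In Conjecture \ref{conj2} the integer $\Det\A$ may have exponentially many digits, and Theorem \ref{thm01} shows that it is already \#P-hard to find the \emph{number} of its binary digits. That theorem uses boundary formats. Theorem \ref{thmcube} gives the same conclusion in cubical format for integer entries. We do not prove it for tensors that are cubical and have entries in $\{0,1\}$ at the same time.

Our starting point is the method by which Zheng \cite{Zheng26} computed the multiplicity of the spectral radius of a hypergraph. There a resultant is split into local factors, each nondegenerate solution is continued by the implicit function theorem, and each contributes one simple zero. We apply this to $\Det$ at tensors with exponentially many singular points, and we keep the leading coefficient as well as the order of vanishing. The order counts solutions, and the logarithm of the leading coefficient produces exponential sums. Outside the boundary formats there is a further obstacle. The order of vanishing is exponential, and in this situation a circuit is in general only known to \emph{approximate} the leading coefficient \cite{Bur04}. We overcome it with a curve of tensors that meets $\nabla$ in only linearly many distinct points.

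\section{Preliminaries}

We use the following properties of the hyperdeterminant. The last one is a form of the biduality theorem.

\begin{theorem}[{\cite[Chapters 1 and 14]{GKZ94}}]\label{props}
Suppose that $\Det$ exists in the given format.
\begin{enumerate}
\item[{\rm (1)}] For each fixed $i$, it is homogeneous in the entries $a_{ijk}$.
\item[{\rm (2)}] Its degree is the coefficient of $z_1^{n_1}z_2^{n_2}z_3^{n_3}$ in
\[
(1-z_1z_2-z_1z_3-z_2z_3-2z_1z_2z_3)^{-2}.
\]
\item[{\rm (3)}] The projection to $\nabla$ from the variety of pairs $(P,\A)$, where $P$ is a singular point of $\A$, is an isomorphism over the smooth locus of $\nabla$.
\end{enumerate}
\end{theorem}

Setting $z_1=z_2=z_3=1/3$ in (2) gives
\begin{equation}\label{degbound}
\deg\Det\le 3^{n_1+n_2+n_3+1}.
\end{equation}

A singular point of $\A$ is a \emph{node} if the Hessian of $\A$ in an affine chart is nonsingular there. The next lemma is the counterpart for $\Det$ of the local computation in \cite{Zheng26}. The order of vanishing that it gives is a special case of a formula of Dimca \cite{Dim86}; for resultants, see also \cite{DTZ26}.

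\begin{lemma}\label{local}
Suppose that $\Det$ exists and that the singular points of $\A_0$ are finitely many nodes $P_1,\dots,P_M$. Fix a representative of each $P_j$. Then there is a constant $c\ne0$ such that, for every $\B$,
\[
\Det(\A_0+\tau\B)=c\,\tau^M\prod_{j=1}^M\B(P_j)+O(\tau^{M+1}).
\]
\end{lemma}

\begin{proof}
Take an affine chart through the representative of $P_j$. By the holomorphic implicit function theorem, each $\A$ near $\A_0$ has a unique critical point $P_j(\A)$ near $P_j$ in this chart, and $g_j(\A)=\A(P_j(\A))$ is holomorphic. Since $P_j$ is a critical point of $\A_0$, the differential of $g_j$ at $\A_0$ is $\B\mapsto\B(P_j)$. These differentials are nonzero and pairwise nonproportional. Hence the $g_j$ are irreducible and pairwise nonassociate germs.

By compactness, all singular points of a tensor near $\A_0$ lie near the $P_j$. So $\Det$ and $\prod_jg_j$ have the same zeros near $\A_0$. The germ of an irreducible polynomial has no repeated factor. Therefore $\Det$ is the product of $\prod_j g_j$ and a unit.
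\end{proof}

Let $T$ be a polynomial of degree $u+v$ with distinct roots. A sum or product indexed by $T=qr$ runs over the $\binom{u+v}{u}$ factorizations in which $q$ is monic of degree $u$. Lemma \ref{local} gives the following case of the classical Poisson formula.

\begin{corollary}\label{poisson}
Let $z_1,\dots,z_{u+v}$ be a basis of the linear functionals on $V_{u+v}$ that vanish at $T$. For a bilinear form $\beta$ on $V_u\times V_v$, define a tensor on $V_{u+v}\times V_u\times V_v$ by
\[
\A_\beta(p,q,r)=p_0\,\beta(q,r)+\sum_{i=1}^{u+v}p_i\,z_i(qr).
\]
Then $\Det\A_\beta=c\prod_{T=qr}\beta(q,r)$, where $c\neq0$ does not depend on $\beta$.
\end{corollary}

\begin{proof}
At a singular point of $\A_0$, the product $qr$ is proportional to $T$. Then $q$ and $r$ are coprime, so $qV_v+rV_u=V_{u+v}$. This forces $\sum_{i\ge1}p_iz_i=0$. Thus the singular points are the triples $(1,q,r)$ with $T=qr$. Fix $p_0$ and the leading coefficients of $q$ and $r$. By coprimality, the functions $p_i$ and $z_i(qr)$, $i\ge1$, are local coordinates at such a point, so it is a node. By Theorem \ref{props}(1), $\Det\A_{\tau\beta}$ is a fixed power of $\tau$ times $\Det\A_\beta$. Now apply Lemma \ref{local}.
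\end{proof}

We recall two standard operations on circuits \cite{BCS97}.

\emph{Homogeneous parts.} The homogeneous parts of $f$ of degree at most $d$, with respect to any set of its variables, can be computed with $O(d^2(L(f)+1))$ operations, whatever the degree of $f$. Suppose that $f$ has $k$ variables and $f(x_0)\ne0$. Substitution into the Taylor series of the logarithm then computes the parts of degree at most $d$ of $\log\bigl(f(x_0+x)/f(x_0)\bigr)$ with $O(d^{3}(L(f)+k))$ operations.

\emph{Interpolation.} If $F(y,x)$ has degree at most $d$ in the variable $y$, then each of its coefficients with respect to $y$ is a linear combination of $F(y_0,x),\dots,F(y_d,x)$, for any distinct $y_0,\dots,y_d\in\C$.

Finally, put $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$. Let $\varphi_\alpha$ be the linear functional on polynomials with $\varphi_\alpha(t^j)=(\alpha)_j$; these are the moments of the Laguerre weight. Checking on monomials gives
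\begin{equation}\label{pearson}
\varphi_\alpha(tf)=\varphi_\alpha(tf'+\alpha f).
\end{equation}
Since $(\alpha)_{i+j}=(\alpha)_i(\alpha+i)_j$, the Vandermonde determinant gives
\begin{equation}\label{hankel}
\det\bigl((\alpha)_{i+j}\bigr)_{0\le i,j\le k}=\prod_{j=0}^k j!\,(\alpha)_j .
\end{equation}

\section{Proof of Conjecture \ref{conj1}}

Put $N=n_1+n_2+n_3$. In any format, define the tensor
\[
\G_\alpha(p,q,r)=\varphi_\alpha(pqr).
\]
We first bound how closely the curve $\G_\alpha$ can approach $\nabla$.

\begin{lemma}\label{valuation}
Let $K\supseteq\C$ be an algebraically closed field with a real valuation $\val$ that is trivial on $\C$. Let $\alpha\in K\setminus\{0,-1,-2,\dots\}$. Put $\lambda=1$ if $\val(\alpha)\ge0$, and $\lambda=1/\alpha$ otherwise. If $\X$ is a complex tensor, $\rho\in K$, and $\G_\alpha+\rho\X$ has a singular point over $K$, then
\begin{equation}\label{valbound}
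\val(\rho)\le\sum_{j=0}^N\val\bigl(\lambda^{2j}(\alpha)_j\bigr).
\end{equation}
In particular, $\G_\alpha$ is nondegenerate in every format.
\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the valuation ring, and put $\varphi(f)=\varphi_\alpha(f(\lambda t))$. The elements $\lambda$ and $\lambda(\alpha+k)$, $k\ge 0$, lie in $\mathcal{O}$. So $\varphi$ maps $\mathcal{O}[t]$ to $\mathcal{O}$, and \eqref{pearson} becomes $\varphi(tf)=\lambda\varphi(tf'+\alpha f)$. After rescaling $t$, we have a singular point $(p,q,r)$ of a form $\varphi(pqr)+\rho\X'(p,q,r)$, where $\X'$ has entries in $\mathcal{O}$.

Scale each of $p,q,r$ to be a product of factors $t-\xi$ with $\xi\in\mathcal{O}$ and factors $1-t/\xi$ with $\xi\notin\mathcal{O}$. Write $F=pqr=F_0U$, where $F_0$ collects the factors of the first kind. There is $\varepsilon>0$ such that all coefficients of $U-1$, and hence of $U'$, have valuation at least $\varepsilon$. The equations of a singular point give
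\begin{equation}\label{small}
\val\varphi(F)\ge\val(\rho),\qquad \val\varphi\bigl(F/(t-\xi)\bigr)\ge\val(\rho)\quad\text{if }F_0(\xi)=0.
\end{equation}

Let $\mu=\inf_{k\ge0}\val\varphi(t^kF_0)$. Since $F_0$ is monic, column operations replace the last column of $(\varphi(t^{i+j}))_{0\le i,j\le\deg F_0}$ by $(\varphi(t^iF_0))_i$. So the determinant of this matrix has valuation at least $\mu$. By \eqref{hankel}, $\mu$ is at most the right side of \eqref{valbound}, whose terms are nonnegative. In particular, $\mu$ is finite.

It remains to show that $\mu\ge\val(\rho)$. Put $\mu'=\min\{\val(\rho),\mu+\varepsilon\}$. For $k\ge0$,
\[
\varphi(t^{k+1}F)=\lambda(\alpha+k)\varphi(t^kF)+\lambda\sum_\xi\varphi\Bigl(\frac{t^{k+1}F}{t-\xi}\Bigr)+\lambda\varphi(t^{k+1}F_0U'),
\]
where $\xi$ runs over the roots of $F_0$ with multiplicity. The last term has valuation at least $\mu+\varepsilon$, and
\[
\frac{t^{k+1}}{t-\xi}=\sum_{j=0}^k\xi^{k-j}t^j+\frac{\xi^{k+1}}{t-\xi}.
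\]
By \eqref{small} and induction, $\val\varphi(t^kF)\ge\mu'$ for all $k$. Also $\val\varphi(t^kF_0(U-1))\ge\mu+\varepsilon$. Hence $\val\varphi(t^kF_0)\ge\mu'$ for all $k$, that is, $\mu\ge\mu'$. As $\mu$ is finite, this means $\mu\ge\val(\rho)$. The last assertion is the case $\rho=0$, where $\val(\rho)=\infty$.
\end{proof}

Until the end of the proof of Theorem \ref{thmVNP}, we fix a format with
\[
n_1\ge n_2\ge n_3\ge3,\qquad n_1\le n_2+n_3 .
\]
We call a polynomial, possibly depending on a parameter $d\ge1$, \emph{cheap} if it can be computed with $(dN)^{O(1)}L(\Det)$ operations, the exponent being absolute. Let $\Lambda_d(\alpha,\X)$ be the homogeneous part of degree $d$ in $\X$ of
\[
\log\frac{\Det(\G_\alpha+\X)}{\Det\G_\alpha}.
\]
It is a polynomial in $\X$ with coefficients in $\C(\alpha)$.

\begin{lemma}\label{laurent}
Every coefficient of the Laurent expansion of $\Lambda_d(\alpha,\X)$ at any point $\alpha_0\in\C$ is a cheap polynomial in $\X$.
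\end{lemma}

\begin{proof}
For a fixed complex $\X$ we have $\Lambda_d=-d^{-1}\sum\rho^{-d}$, where $\rho$ runs over the roots of $\Det(\G_\alpha+\rho\X)$ with multiplicity. Apply Lemma \ref{valuation} over the field of Puiseux series in $\alpha-\alpha_0$, for each $\alpha_0\in\C$, and over the field of Puiseux series in $1/\alpha$. It shows that $\Lambda_d$ has poles of order at most $dN$ at $0,-1,\dots,1-N$, a pole of order at most $dN^2$ at infinity, and no other pole. Thus $((\alpha)_N)^{dN}\Lambda_d$ is a polynomial of degree at most $2dN^2$ in $\alpha$. By interpolation, every Laurent coefficient is a linear combination of the polynomials $\Lambda_d(k,\X)$ with $1\le k\le2dN^2+1$. These are cheap, because $\Det\G_k\ne0$.
\end{proof}

We next choose a value of $\alpha$ at which a boundary format appears. Define integers $a\in\{0,1\}$, $b$, $\ell$, $u$, $v$ by
\[
n_2+n_3-n_1=2b-a,\qquad \ell=a+b,\qquad u=n_2-b,\qquad v=n_3-b.
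\]
Since $0\le 2b-a\le n_3$, we have
\begin{equation}\label{params}
b\ge a,\qquad \ell\le n_3,\qquad u+v=n_1-a,\qquad u\ge v\ge(n_3-1)/2 .
\end{equation}
For $\bc=(c_1,c_2,c_3)$ with $0\le c_i\le n_i$, let $\B[\bc]$ be the subtensor
\[
\B[\bc](p,q,r)=\B(t^{c_1}p,t^{c_2}q,t^{c_3}r)
\]
on $V_{n_1-c_1}\times V_{n_2-c_2}\times V_{n_3-c_3}$. Call $\bc$ \emph{admissible} if $c_i+c_j\ge\ell$ for all $i\ne j$. The triple $\bc^*=(a,b,b)$ is admissible, and $\B[\bc^*]$ has boundary format.

If $\ell\ge1$, put $\G=\G_{1-\ell}$, let $\Psi$ be the derivative of $\G_\alpha$ at $\alpha=1-\ell$, and let $\Delta(\B)$ be the nonzero homogeneous part of lowest degree of $\Det(\G+\B)$. If $\ell=0$, the format is already a boundary format, and we put $\Psi=\G_1$ and $\Delta=\Det$. In both cases the entries of $\Psi$ with $i+j+k\ge\ell$ are a fixed nonzero multiple of $(i+j+k-\ell)!$. Hence, for admissible $\bc$,
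\begin{equation}\label{psi}
\Psi[\bc]\ \text{ is a nonzero multiple of }\ \G_{c_1+c_2+c_3-\ell+1}.
\end{equation}

\begin{lemma}\label{cone}
We have $\Delta(\Psi)\ne0$. Moreover,
\[
\Delta(\B)=\Det(\B[\bc^*])^e\,\Delta_1(\B),
\]
where $e\ge1$ and $\Delta_1$ does not involve the entries of $\B$ with first index at most $a$.
\end{lemma}

\begin{proof}
For $\ell=0$ this follows from Lemma \ref{valuation}. Let $\ell\ge1$ and $\alpha=1-\ell$. Then $\varphi_\alpha(t^j)=0$ for $j\ge\ell$, while $\varphi_\alpha(t^{\ell-1})\ne0$. So $\varphi_\alpha$ and \eqref{pearson} extend to $\C[[t]]$. Since $\ell\le n_3$, a triple $(p,q,r)$ is a singular point of $\G$ exactly when $t^\ell$ divides $pq$, $pr$ and $qr$.

We claim that if $\Delta(\B)=0$, then $\B[\bc]$ is degenerate for some admissible $\bc$. We use vector fields that annihilate $\G$, a standard device in stratification theory. The polynomial $\tau^{-\deg\Delta}\Det(\G+\tau\B')$ in $(\tau,\B')$ vanishes at $(0,\B)$ and is not divisible by $\tau$. Hence there are nonzero $\tau_\nu\to0$ and $\B_\nu\to\B$ such that $\G+\tau_\nu\B_\nu$ has a singular point $P_\nu$. After passing to unit vectors and a subsequence, $P_\nu$ tends to a singular point $(p,q,r)$ of $\G$. Let $c_1,c_2,c_3$ be the orders of $p,q,r$ at $t=0$. Then $\bc$ is admissible.

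Let $\tilde p\in V_{n_1}$ be divisible by $t^{c_1}$. Put $F=pqr$ and $\omega=\tilde p/p\in\C[[t]]$. The equation
\[
tf'+(\alpha-t)f=\omega F
\]
reads $(j+\alpha)f_j=f_{j-1}+(\omega F)_j$. For $j\ge c_1+c_2+c_3\ge\ell$ we have $j+\alpha\ge1$. So there is a solution $f=gF$ with $g\in\C[[t]]$. The series $tp'/p$, $tq'/q$ and $tr'/r$ also lie in $\C[[t]]$. Define linear operators on $\C[[t]]$ by
\begin{gather*}
\theta_1y=g\Bigl(ty'-\frac{tp'}{p}\,y\Bigr)+\omega y,\\
\theta_2y=g\Bigl(ty'-\frac{tq'}{q}\,y\Bigr),\qquad
\theta_3y=g\Bigl(ty'-\frac{tr'}{r}\,y\Bigr).
\end{gather*}
Then $\theta_1p=\tilde p$ and $\theta_2q=\theta_3r=0$. Since $\omega=tg'+gtF'/F+(\alpha-t)g$, any product $Y=y_1y_2y_3$ of power series satisfies
\[
(\theta_1y_1)y_2y_3+y_1(\theta_2y_2)y_3+y_1y_2(\theta_3y_3)=t(gY)'+(\alpha-t)gY.
\]
By \eqref{pearson}, $\varphi_\alpha$ vanishes on the right side. Let $\bar\theta_i$ be the operator on $V_{n_i}$ obtained from $\theta_i$ by discarding the terms of degree greater than $n_i$. These terms are divisible by $t^\ell$, so
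\[
\G(\bar\theta_1y_1,y_2,y_3)+\G(y_1,\bar\theta_2y_2,y_3)+\G(y_1,y_2,\bar\theta_3y_3)=0
\]
identically. At $P_\nu$ the corresponding sum for $\G+\tau_\nu\B_\nu$ vanishes, and hence so does the sum for $\B_\nu$. In the limit we get $\B(\tilde p,q,r)=0$. The same argument applies to the other two factors. Thus $\B[\bc]$ is degenerate, as claimed.

By Theorem \ref{GKZ}, the tensors $\B$ with degenerate $\B[\bc]$ form a proper irreducible subvariety. So, up to scalars, every irreducible factor of $\Delta$ is $\Det(\B[\bc])$ for an admissible $\bc$ for which this hyperdeterminant exists. By \eqref{psi} and Lemma \ref{valuation}, $\Delta(\Psi)\ne0$. Suppose that such a $\bc$ has $c_1\le a$. Admissibility gives $c_2,c_3\ge\ell-c_1\ge b$, and Theorem \ref{GKZ} gives $c_2+c_3\le2b-a+c_1$. Hence $\bc=\bc^*$. This proves the factorization with $e\ge0$.

Finally, suppose that all entries of $\B$ with first index at most $a$ vanish. For $q\in t^bV_u$ and $r\in t^bV_v$, the condition $\B(\cdot,q,r)=0$ consists of $u+v$ hyperplane sections of the Segre variety $\mathbb{P}^u\times\mathbb{P}^v$. So it has a solution. Then $(t^a,q,r)$ is a singular point of both $\G$ and $\B$, and $\Delta(\B)=0$. Thus $\Delta$ involves those entries, and $e\ge1$.
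\end{proof}

For $T$ of degree $u+v$ with distinct roots, and a bilinear form $\beta$ on $V_u\times V_v$, put
\[
S_d(T,\beta)=\sum_{T=qr}\beta(q,r)^d .
\]
This is $T_{u+v}^d$ times a symmetric polynomial of degree at most $d$ in each root of $T$. So it extends to a homogeneous polynomial of degree $d$ in $T\in V_{u+v}$.

\begin{lemma}\label{powersum}
For every fixed $T\in V_{u+v}$, the polynomial $S_d(T,\beta)$ in the entries of $\beta$ is cheap.
\end{lemma}

\begin{proof}
Let $\Omega_k(\X)$ be the part of degree $k$ of $\log\bigl(\Delta(\Psi+\X)/\Delta(\Psi)\bigr)$. If $\ell=0$, it equals $\Lambda_k(1,\X)$. If $\ell\ge1$, then $\G_{1-\ell+\tau}=\G+\tau\Psi+O(\tau^2)$ and $\Delta(\Psi)\ne0$, so
\[
\lim_{\tau\to0}\frac{\Det(\G_{1-\ell+\tau}+\tau\X)}{\Det\G_{1-\ell+\tau}}=\frac{\Delta(\Psi+\X)}{\Delta(\Psi)}
\]
coefficientwise. Hence $\Omega_k(\X)=\lim_{\tau\to0}\tau^k\Lambda_k(1-\ell+\tau,\X)$. In both cases $\Omega_k$ is cheap by Lemma \ref{laurent}.

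By \eqref{psi} and \eqref{hankel},
\[
\Psi[\bc^*](p,q,r)=\sum_{i=0}^{u+v}p_i\,z_i(qr),
\]
where $z_0,\dots,z_{u+v}$ is a basis of the dual of $V_{u+v}$. On the affine hyperplane $z_0(T)=1$, use the coordinates $y_i=z_i(T)$, $i\ge1$. Let $\X_y$ and $\Y_\beta$ be the tensors that vanish outside the block $\bc^*$ and satisfy
\[
\X_y[\bc^*](p,q,r)=-\sum_{i\ge1}p_iy_i\,z_0(qr),\qquad \Y_\beta[\bc^*](p,q,r)=p_0\,\beta(q,r).
\]
The functionals $z_i-y_iz_0$, $i\ge 1$, form a basis of those vanishing at $T$. The nonzero entries of $\Y_\beta$ have first index $a$. So Lemma \ref{cone} and Corollary \ref{poisson} give
\[
\frac{\Delta(\Psi+\X_y+\Y_\beta)}{\Delta(\Psi+\X_y)}=\prod_{T=qr}\bigl(1+\beta(q,r)\bigr)^e
\]
for $y$ in a dense subset of a neighborhood of $0$. Take logarithms and compare the terms of degree $d$ in $\beta$. Since $S_d$ has degree at most $d$ in $y$, we find that $(-1)^{d-1}eS_d(T,\beta)/d$ is the part of degree $d$ in $\beta$ of
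\[
\sum_{k=1}^{2d}\Omega_k(\X_y+\Y_\beta).
\]
This is a polynomial identity, so it holds for all $y$. The lemma follows when $z_0(T)=1$, and by homogeneity when $z_0(T)\ne0$. Interpolation along a line through $T$ gives the remaining case.
\end{proof}

\begin{theorem}\label{thmVNP}
There is an absolute constant $C$ with the following property. Let $m\ge1$, $n_1\ge n_2\ge n_3\ge2m^2+1$ and $n_1\le n_2+n_3$. Then the hyperdeterminant of format $(n_1+1)\times(n_2+1)\times(n_3+1)$ satisfies
\[
L(\per_m)\le n_1^C\,L(\Det).
\]
In particular, if the $n\times n\times n$ hyperdeterminants have circuits of size polynomial in $n$, then $\mathrm{VP}=\mathrm{VNP}$.
\end{theorem}

\begin{proof}
Put $h=m^2$, so that $u\ge v\ge h$ by \eqref{params}. Let $W=\prod_{\nu=1}^h(t-\nu)$. Choose monic $W_1,W_2$ of degrees $u-h$, $v-h$ such that $WW_1W_2$ has distinct integer roots, and put
\[
T_\delta(t)=W(t)\,W(t-\delta)\,W_1(t)\,W_2(t),\qquad E=W^2W_1W_2 .
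\]
In each factorization $T_\delta=qr$, the coefficients of $q$ and $r$ are polynomials in $\delta$. Call the factorization \emph{good} if, for some $\epsilon\in\{0,1\}^h$,
\[
q=W_1\prod_{\nu=1}^h(t-\nu-\epsilon_\nu\delta),\qquad r=W_2\prod_{\nu=1}^h\bigl(t-\nu-(1-\epsilon_\nu)\delta\bigr).
\]

We first construct a bilinear form that detects the good factorizations. Put
\[
\gamma(q,r)=\sum_{\nu=1}^h\frac{q''(\nu)r(\nu)}{E''(\nu)}+\sum_{W_1(\xi)=0}\frac{q(\xi)r'(\xi)}{E'(\xi)}+\sum_{W_2(\xi)=0}\frac{q'(\xi)r(\xi)}{E'(\xi)} .
\]
Evaluate $\gamma$ on a factorization and set $\delta=0$. Each summand becomes $0$ or $1$. The three sums count the pairs $\{\nu,\nu+\delta\}$ contained in the roots of $q$, the roots of $W_1$ given to $r$, and the roots of $W_2$ given to $q$. Since $\deg q=u$, it follows that $\gamma(q,r)=j+O(\delta)$ for an integer $0\le j\le u+v$, and that $j=0$ exactly for the good factorizations.

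We next recover $\epsilon$. Put $x_0(q)=q_u$ and $y_0(r)=r_v$, and for $1\le\nu\le h$ put
\[
x_\nu(q)=\frac{-q(\nu)}{\delta\,(WW_1)'(\nu)},\qquad y_\nu(r)=\frac{r(\nu+\delta)}{\delta\,(WW_2)'(\nu)} .
\]
These functionals are $O(\delta^{-1})$ on every factorization. On a good one, $x_\nu(q)$ and $y_\nu(r)$ are both $\epsilon_\nu+O(\delta)$, where $\epsilon_0=1$. To a quadratic polynomial $Q=\sum_{\mu,\nu\ge0}Q_{\mu\nu}\epsilon_\mu\epsilon_\nu$ we attach the bilinear form $\sum Q_{\mu\nu}x_\mu y_\nu$. Its value is $O(\delta^{-2})$ on every factorization, and is $Q(\epsilon)+O(\delta)$ on a good one.

Regard $\epsilon$ as an $m\times m$ matrix, and let $w_{ij}$ be variables. Let $\beta_1$ and $\beta_2$ be the forms attached to
\[
Q_1=\sum_i\Bigl(\sum_j\epsilon_{ij}-1\Bigr)^2+\sum_j\Bigl(\sum_i\epsilon_{ij}-1\Bigr)^2,\qquad Q_2=\sum_{i,j}w_{ij}\epsilon_{ij}.
\]
On $\{0,1\}^h$ the values of $Q_1$ are integers in $[0,2m^3]$, and $Q_1$ vanishes exactly at the permutation matrices. Put $J=u+v+2m^3$ and $\chi(x)=\prod_{j=1}^J(1-x/j)$. For $0\le k\le m$, define
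\[
\Theta_k(\delta,w)=\sum_{T_\delta=qr}\chi\bigl(\gamma(q,r)\bigr)^{2(J+m)+1}\,\chi\bigl(\beta_1(q,r)\bigr)\,\beta_2(q,r)^k .
\]
Each summand is a Laurent polynomial in $\delta$. If the factorization is not good, then $\chi(\gamma)=O(\delta)$ and $\chi(\beta_1)\beta_2^k=O(\delta^{-2(J+m)})$, so the summand is $O(\delta)$. If it is good, the summand is $\chi(Q_1(\epsilon))Q_2(\epsilon)^k+O(\delta)$. Hence $\Theta_k$ is a polynomial of degree $N^{O(1)}$ in $\delta$, and
\[
\Theta_k(0,w)=\sum_{\pi\in\mathfrak{S}_m}\Bigl(\sum_{i=1}^mw_{i\pi(i)}\Bigr)^k .
\]

Fix $0<\delta<1$, so that $T_\delta$ has distinct roots. Then $\Theta_k(\delta,w)$ is a linear combination of sums $\sum_{T_\delta=qr}\gamma^i\beta_1^j\beta_2^k$ with $i,j\le N^{O(1)}$. Up to a multinomial coefficient, such a sum is the coefficient of $s_1^is_2^j$ in
\[
S_{i+j+k}(T_\delta,\,s_1\gamma+s_2\beta_1+\beta_2).
\]
By Lemma \ref{powersum} and interpolation in $s_1,s_2$, and then in $\delta$, the polynomial $\Theta_k(0,w)$ is cheap.

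Finally, as power series in variables $\zeta_{ij}$,
\[
\per_m(1+\zeta_{ij})=\sum_{\pi\in\mathfrak{S}_m}\exp\Bigl(\sum_i\log(1+\zeta_{i\pi(i)})\Bigr).
\]
The left side has degree $m$. So it is the part of degree at most $m$ of $\sum_{k=0}^m\Theta_k(0,w)/k!$, where $w_{ij}$ is replaced by the Taylor polynomial of degree $m$ of $\log(1+\zeta_{ij})$. Thus $\per_m$ is cheap. Since $N\le3n_1$, the theorem follows.
\end{proof}

Valiant's original reductions are projections, which substitute variables or constants for the variables. Every family in VNP, including $y-\per_m(X)$, is a projection of polynomially larger members of any family that is VNP-hard in this sense. The next theorem therefore shows that the hyperdeterminants are not VNP-hard under projections, unless $\mathrm{VP}=\mathrm{VNP}$. Its proof uses Newton iteration in the manner of Kaltofen \cite{Kal89}.

\begin{theorem}\label{thmproj}
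Suppose that $y-\per_m(X)=\Det\A(X,y)$, where the entries of $\A(X,y)$ are affine functions of $X$ and $y$. Then $L(\per_m)$ is bounded by a fixed polynomial in $m$ and $N$.
\end{theorem}

\begin{proof}
Since $\Det\A(0,y)=y$, the tensor $\A(0,0)$ is a smooth point of $\nabla$, and the line $\A(0,y)$ meets $\nabla$ transversally there. Take an affine chart with coordinates $z\in\C^N$ centered at the singular point of $\A(0,0)$. In this chart the pairs $(P,\A)$ of Theorem \ref{props}(3) are defined by the vanishing of $\A$ and its $N$ partial derivatives. For each $z$ these are independent linear conditions on $\A$, so they define a reduced scheme. Substituting $\A(X,y)$ gives a system $\Phi(z,y;X)=0$ of $N+1$ equations of degree at most four.

By Theorem \ref{props}(3) and transversality, the origin is a simple zero of $\Phi(z,y;0)$. So the Jacobian matrix $D$ with respect to $(z,y)$ is invertible there. The implicit function theorem gives a power series solution $(z(X),y(X))$. Since $\A(X,y(X))$ is degenerate, $y(X)=\per_m(X)$. Put $w_0=0$ and $w_{k+1}=w_k-D^{-1}\Phi(w_k;X)$. By induction, $w_k$ agrees with the solution in all degrees at most $k$. So $m$ steps, followed by taking a homogeneous part, compute $\per_m$.
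\end{proof}

\section{Proof of Conjecture \ref{conj2}}

We reduce from a counting problem of Dagum and Luby.

\begin{theorem}[\cite{DL92}]\label{DL}
Counting the perfect matchings of a $3$-regular bipartite graph is \#P-complete.
\end{theorem}

Let $H$ be such a graph, with vertices $1,\dots,2h$ and $3h$ edges, where $h\ge3$. If the $i$-th edge is $\{x,y\}$, put $t_i=4^x+4^y$. Put $s=\sum_{x=1}^{2h}4^x$. The integers $t_i$ are distinct and have sum $3s$. No carries occur when they are added in base $4$. So $\sum_{i\in I}t_i=s$ if and only if $I$ is a perfect matching, and then $|I|=h$. Subset sums have been used in a similar way to prove hardness of resultants; see \cite{GKP13}.

Both of our reductions end with the following observation. Let $y_1,\dots,y_M$ be complex numbers of which $Z$ are zero and the others have modulus at least $1/2$. Let $R\ge1000M$. Suppose that two integer tensors $\A_1$ and $\A_8$ satisfy
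\begin{equation}\label{target}
|\Det\A_\lambda|=c\,\vartheta_\lambda\prod_{j=1}^M|Ry_j+\lambda|,\qquad |\log_2\vartheta_\lambda|\le0.1,\qquad \lambda\in\{1,8\},
\end{equation}
with $c>0$ independent of $\lambda$. If $y_j\ne0$, then $(Ry_j+8)/(Ry_j+1)$ is within $15/R$ of $1$. So $\log_2|\Det\A_8/\Det\A_1|$ is within $0.3$ of $3Z$. The difference between the numbers of binary digits of $|\Det\A_8|$ and $|\Det\A_1|$ is therefore within $1.3$ of $3Z$, and it determines $Z$.

\begin{theorem}\label{thm01}
It is \#P-hard to compute the number of binary digits of $|\Det\A|$ for a nondegenerate tensor $\A$ of order three and boundary format with entries in $\{0,1\}$.
\end{theorem}

\begin{proof}
Let $R=2^{Ch^2}$, where $C$ is a large absolute constant, and put $U=\prod_{i=1}^{3h}(t-Rt_i)$. Let $J$ be the least integer such that $2^J$ exceeds $Rs$ and the moduli of all coefficients of $U$. Put
\[
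\Gamma(x)=(x^2-x+1)\sum_{j=0}^J2^jx^{3(J-j)},\qquad T(t)=U(t)\,\Gamma(t^{3h+1}),\qquad D=\deg T .
\]
The roots of $\Gamma$ are distinct and have modulus $1$ or $2^{1/3}$. Hence $T$ is monic with distinct roots, namely the $Rt_i$ and further roots of modulus less than $2$. Since $D=O(Ch^4)$, we may fix $C$ so that $R\ge1000\binom Dh$.

The coefficients of $T$ fall into $3h+1$ chains, according to their index modulo $3h+1$. There is one chain for each coefficient $\kappa$ of $U$, and it reads
\[
\kappa,\,-\kappa,\,\kappa,\ 2\kappa,\,-2\kappa,\,2\kappa,\ \dots,\ 2^J\kappa,\,-2^J\kappa,\,2^J\kappa .
\]
We list the coefficients, beginning with $T_D=1$, so that each later one is minus the sum of a set of earlier ones. Within a chain, the first $\kappa$ yields $-\kappa$ and then the second $\kappa$. The two copies of $2^j\kappa$ yield $-2^{j+1}\kappa$, which yields both copies of $2^{j+1}\kappa$. We list the chain of $T_D$ first. It contains $\pm2^j$ for $0\le j\le J$, so binary expansion yields the first entry of every other chain.

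Each of these $D$ relations says that a functional $z_i(F)=\sum_{k\in I_i}F_k$ vanishes at $T$. The system is triangular, so $z_1,\dots,z_D$ are independent. Each form $z_i(qr)$ on $V_h\times V_{D-h}$ has all its coefficients in $\{0,1\}$.

For $\lambda\in\{1,8\}$, choose a set $I^\lambda$ of indices in the chain of $T_D$ with $\sum_{k\in I^\lambda}T_k=Rs-\lambda$. Put
\[
\beta_\lambda(q,r)=q_{h-1}r_{D-h}+\sum_{k\in I^\lambda}(qr)_k .
\]
Since $D-1\notin I^\lambda$, this form also has coefficients in $\{0,1\}$. Let $\A_\lambda$ be the tensor of Corollary \ref{poisson} built from $\beta_\lambda$ and the $z_i$. It has entries in $\{0,1\}$ and is computable in polynomial time.

For a factorization $T=qr$, let $\sigma$ be the sum of the $h$ roots of $q$, and put $y=\sigma/R-s$. Then $\beta_\lambda(q,r)=-(Ry+\lambda)$. Let $I=\{i:q(Rt_i)=0\}$. If $I$ is a perfect matching, then $q$ has no other roots, and $y=0$. Otherwise $|y|\ge1-2h/R\ge1/2$. Corollary \ref{poisson} now gives \eqref{target} with $\vartheta_\lambda=1$, and $Z$ is the number of perfect matchings of $H$. Theorem \ref{DL} completes the proof.
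\end{proof}

For the cubical format we need a tensor with exponentially many nodes and no other singular point. Put $n=2h$. For an ordered partition $S=(S_1,S_2,S_3)$ of $\{1,\dots,3h\}$ into sets of size $h$, let
\[
P_S=\Bigl(\prod_{i\notin S_1}(t-t_i),\ \prod_{i\notin S_2}(t-t_i),\ \prod_{i\notin S_3}(t-t_i)\Bigr)\in V_n^3 .
\]

Write $\|\cdot\|$ for the largest modulus of a coefficient or entry. In the rest of this section, $X\lesssim Y$ and $X=O(Y)$ mean that $|X|\le2^{h^C}Y$ for an absolute constant $C$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. For polynomials of degree at most $3h$, Gelfond's inequality \cite[Section 1.6]{BG06} gives $\|fg\|\asymp\|f\|\,\|g\|$. Lagrange interpolation gives
\begin{equation}\label{lagrange}
\|f\|\asymp\max_{i\in I}|f(t_i)|\qquad\text{whenever }|I|>\deg f .
\end{equation}

\begin{lemma}\label{nodal}
Let $K=2^{h^C}$ with $C$ a sufficiently large absolute constant, and define a tensor on $V_n^3$ by
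\[
\A_0(p,q,r)=\sum_{i=1}^{3h}K^i\,p(t_i)q(t_i)r(t_i).
\]
Its singular points are the $P_S$, and they are nodes. If $\A_0+\X$ is degenerate, then $|\X(P_S)|\lesssim\|\X\|^2$ for some $S$.
\end{lemma}

\begin{proof}
Near $P_S$, take $p,q,r$ monic. The $6h$ values $p(t_i),q(t_i),r(t_i)$ that vanish at $P_S$ are coordinates. Each summand of $\A_0$ is a unit times the product of two of them, and these pairs are disjoint. So $P_S$ is a node.

Let $\eta=\|\X\|$, and let $(p,q,r)$ be a singular point of $\A_0+\X$ with $\|p\|=\|q\|=\|r\|=1$. Until $K$ is fixed, the implied constants do not depend on it. Put $T=\prod_i(t-t_i)$. The coefficient of $t^k$ in $\sum_iK^iq(t_i)r(t_i)\,T/(t-t_i)$ is
\[
\sum_{j=0}^{3h-1-k}T_{k+j+1}\sum_iK^it_i^j\,q(t_i)r(t_i).
\]
For $j\le2h$ the inner sum is $-\X(t^j,q,r)$. So the coefficient is $O(\eta)$ when $k\ge h-1$. Discarding these terms, we obtain $f_1\in V_{h-2}$ with
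\begin{equation}\label{f1}
f_1(t_i)=K^iT'(t_i)\,q(t_i)r(t_i)+O(\eta)\qquad\text{for all }i.
\end{equation}
Define $f_2$ and $f_3$ in the same way from $pr$ and $pq$. The polynomials $f_1p$, $f_2q$, $f_3r$ have degree at most $3h-2$. At $t_i$, each of them equals $w_i+O(\eta)$, where
\[
w_i=K^iT'(t_i)\,p(t_i)q(t_i)r(t_i).
\]
Put $\kappa=\max_i|w_i|$. By \eqref{lagrange} and Gelfond's inequality, $\|f_k\|\lesssim\kappa+\eta$ for $k=1,2,3$.

We claim that $\kappa\lesssim\eta$. Suppose instead that $\kappa>2^{h^{C'}}\eta$, where $C'$ is large and independent of $K$. Then $\|f_1p\|\gtrsim\kappa$. Applying \eqref{lagrange} to every set of $3h-1$ indices, we find at least two indices $i$ with $|(f_1p)(t_i)|\gtrsim\kappa$. At each of them $|w_i|\asymp\kappa$, so all three products have modulus $\gtrsim\kappa$ at $t_i$. Since $\|f_k\|\lesssim\kappa$, the values $p(t_i),q(t_i),r(t_i)$ have modulus $\asymp1$. Hence $K^i\asymp\kappa$ for two different $i$. This is impossible when $C$ is large. We fix such a $C$, and the claim follows.

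By \eqref{f1} and its two analogues, the product of any two of $p(t_i),q(t_i),r(t_i)$ is now $O(\eta)$. We may assume $\eta<2^{-h^{C''}}$ with $C''$ large, since otherwise the required inequality is trivial. At each $t_i$, at least two of the three values are $O(\sqrt\eta)$. By \eqref{lagrange}, each of $p,q,r$ has at most $2h$ values that are this small. So there are exactly two small values at each $t_i$, and exactly $2h$ for each polynomial. Let $S_1,S_2,S_3$ be the sets of indices at which $p,q,r$, respectively, are not small. They form a partition $S$ into sets of size $h$.

By \eqref{lagrange} again, the values that are not small have modulus $\gtrsim1$. So the small ones are $O(\eta)$, and $\A_0(p,q,r)=O(\eta^2)$. Also by \eqref{lagrange}, the polynomials $p,q,r$ are within $O(\eta)$ of $p_n,q_n,r_n$ times the components of $P_S$. In particular $|p_nq_nr_n|\asymp1$, and
\[
0=(\A_0+\X)(p,q,r)=p_nq_nr_n\,\X(P_S)+O(\eta^2).
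\]
This is the required inequality. For $\X=0$, the argument shows that $(p,q,r)$ is $P_S$ up to scalars.
\end{proof}

\begin{theorem}\label{thmcube}
It is \#P-hard to compute the number of binary digits of $|\Det\A|$ for a nondegenerate cubical tensor $\A$ of order three with integer entries written in binary.
\end{theorem}

\begin{proof}
Let $M=(3h)!/(h!)^3\le27^h$ be the number of partitions $S$, and let $R=1000M$. For $\lambda\in\{1,8\}$, put
\[
\B_\lambda(p,q,r)=\bigl(R(p_{n-1}+2s\,p_n)+\lambda p_n\bigr)\,q_nr_n .
\]
Then $\B_\lambda(P_S)=Ry_S+\lambda$, where $y_S=\sum_{i\in S_1}t_i-s$ is an integer. In particular $|\B_\lambda(P_S)|\ge1$. By Lemmas \ref{local} and \ref{nodal},
\[
\Det(\A_0+\tau\B_\lambda)=c\,\tau^M\prod_S(Ry_S+\lambda)\prod_\rho\Bigl(1-\frac\tau\rho\Bigr),
\]
where $c\ne0$ does not depend on $\lambda$, and $\rho$ runs over the nonzero roots of the left side with multiplicity. For each such root, Lemma \ref{nodal} gives $|\rho|\lesssim|\rho|^2\|\B_\lambda\|^2$. Hence $|\rho|^{-1}\lesssim1$. By \eqref{degbound}, there are at most $3^{6h+1}$ roots. So for $\tau=2^{-h^C}$, with $C$ a large absolute integer constant, the modulus $\vartheta_\lambda$ of the last product satisfies $|\log_2\vartheta_\lambda|\le0.1$.

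The integer tensors $\A_\lambda=\tau^{-1}\A_0+\B_\lambda$ are computable in polynomial time, and they satisfy \eqref{target} by the homogeneity of $\Det$. Here $Z$ counts the partitions $S$ in which $S_1$ is a perfect matching. Thus $Z$ is $\binom{2h}{h}$ times the number of perfect matchings of $H$, and Theorem \ref{DL} applies.
\end{proof}

\bibliographystyle{amsplain}

\begin{thebibliography}{99}

\bibitem{BG06}
Enrico Bombieri and Walter Gubler,
\emph{Heights in Diophantine Geometry},
Cambridge University Press, Cambridge, 2006.

\bibitem{Bur04}
Peter B\"urgisser,
\emph{The complexity of factors of multivariate polynomials},
Found. Comput. Math. \textbf{4} (2004), 369--396.

\bibitem{Bur24}
Peter B\"urgisser,
\emph{Completeness classes in algebraic complexity theory},
arXiv:2406.06217, 2024.

\bibitem{BCS97}
Peter B\"urgisser, Michael Clausen, and M. Amin Shokrollahi,
\emph{Algebraic Complexity Theory},
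Springer-Verlag, Berlin, 1997.

\bibitem{DL92}
Paul Dagum and Michael Luby,
\emph{Approximating the permanent of graphs with large factors},
Theoret. Comput. Sci. \textbf{102} (1992), 283--305.

\bibitem{Dim86}
Alexandru Dimca,
\emph{Milnor numbers and multiplicities of dual varieties},
Rev. Roumaine Math. Pures Appl. \textbf{31} (1986), 535--538.

\bibitem{DTZ26}
M. Levent Do\u{g}an, Elias Tsigaridas, and Zafeirakis Zafeirakopoulos,
\emph{Resultant multiplicity via projective degrees and applications to tensor eigenvalues},
arXiv:2609.01268, 2026.

\bibitem{GKZ94}
I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky,
\emph{Discriminants, Resultants and Multidimensional Determinants},
Birkh\"auser, Boston, MA, 1994.

\bibitem{GKP13}
Bruno Grenet, Pascal Koiran, and Natacha Portier,
\emph{On the complexity of the multivariate resultant},
J. Complexity \textbf{29} (2013), 142--157.

\bibitem{HL13}
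Christopher J. Hillar and Lek-Heng Lim,
\emph{Most tensor problems are NP-hard},
J. ACM \textbf{60} (2013), Art. 45.

\bibitem{JN25}
Antoine Joux and Anand Kumar Narayanan,
\emph{A high dimensional Cramer's rule connecting homogeneous multilinear equations to hyperdeterminants},
in: ITCS 2025, LIPIcs, vol. 325, Art. 62, 2025.

\bibitem{Kal89}
Erich Kaltofen,
\emph{Factorization of polynomials given by straight-line programs},
in: Randomness and Computation, JAI Press, pp. 375--412, 1989.

\bibitem{Maj26}
Angshul Majumdar,
\emph{$\exists\mathbb{R}$-completeness of tensor degeneracy and a derandomization barrier for hyperdeterminants},
arXiv:2604.17061, 2026.

\bibitem{Nar25}
Anand Kumar Narayanan,
\emph{Hyperdeterminants are hard in four dimensions},
Electronic Colloquium on Computational Complexity, Report TR25-131, 2025.

\bibitem{Val79}
Leslie G. Valiant,
\emph{Completeness classes in algebra},
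in: Proceedings of the 11th Annual ACM Symposium on Theory of Computing, pp. 249--261, 1979.

\bibitem{Zheng26}
Ya-Nan Zheng,
\emph{On two conjectures in spectral hypergraph theory},
arXiv:2601.04514, 2026.

\end{thebibliography}

\end{document}
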